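\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bze}{{\boldsymbol\zeta}}
\newcommand{\bph}{{\boldsymbol\varphi}}
\newcommand{\bps}{{\boldsymbol\psi}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bF}{{\boldsymbol{\mathfrak F}}}
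\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{A sharp solvability threshold for non-homogeneous Dirichlet-transmission problems for the anisotropic Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary anisotropic Navier-Stokes system with an $L^\infty$ viscosity tensor in a bounded Lipschitz domain of $\R^n$ cut by a transversal interface $\Sigma$. The divergence $g$ of the velocity, its jump $\bph_\Sigma$ across $\Sigma$ and its boundary values are prescribed. Kohr, Mikhailov and Wendland obtained a weak solution for $n=2,3$ when all three data are small. First, we prove existence in every dimension $n\ge2$, with Dirichlet data of any size, under a single inequality $\Lambda(g,\bph_\Sigma)<1$. It follows from their hypothesis, and it also holds for some arbitrarily large divergences and jumps. Then we show that the constant $1$ is optimal. We construct a smooth isotropic viscosity, a smooth divergence and a smooth force in the disc, with $\Lambda$ as close to $1$ as we please, for which there is no weak solution. Thus the natural compatibility conditions do not suffice for solvability.

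\medskip\noindent
{\bf Keywords:} Anisotropic Navier-Stokes system, Dirichlet-transmission problems, prescribed divergence, large data, existence, non-existence.

\noindent
{\bf Mathematics Subject Classification:} 35Q30, 35J57, 76D03, 76D05.
\end{abstract}

\section{Introduction}

The existence theory for stationary Navier-Stokes flows with large data goes back to Leray \cite{Leray}, who derived an a priori bound from the fact that an unbounded sequence of solutions produces, after normalization, a solution of the Euler system. Kapitanskii and Pileckas \cite{KP} and Amick \cite{Amick} showed that the limit pressure is constant on each boundary component. Kozono and Yanagisawa \cite{KY} treated non-zero boundary fluxes under a variational condition posed on the set of these Euler flows. Takeshita \cite{Takeshita} proved that the Leray-Hopf inequality may fail in the presence of fluxes. Nevertheless, Korobkov, Pileckas and Russo \cite{KPR} obtained solutions for all compatible data in plane and axially symmetric domains, and Zhang \cite{Zhang} has recently extended their theorem to Lipschitz boundaries and energy-class data. These works concern solenoidal flows with constant viscosity.

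Amrouche and Rodr\'{\i}guez-Bellido \cite{AR1,AR2} studied flows with constant viscosity and a prescribed divergence in three-dimensional $C^{1,1}$ domains without interfaces. They admit large forces and boundary values, provided that the divergence and the fluxes are small.

Kohr, Mikhailov and Wendland considered viscosity tensors of class $L^\infty$ that are elliptic only on symmetric trace-free matrices (see \cite{KMW1,KMW}, and \cite{KMW2} for mixed boundary conditions). In \cite{KMW} they prescribed a divergence $g$, a velocity jump $\bph_\Sigma$ on a transversal interface, and a Dirichlet datum $\bph$. Their main existence result, \cite[Theorem 7.5(i)]{KMW}, gives a weak solution if $n\in\{2,3\}$ and
\begin{equation}\label{old}
\|g\|_{L^2(\Omega^+)}+\|g\|_{L^2(\Omega^-)}+\|\bph_\Sigma\|_{H_\bullet^{1/2}(\Sigma)}+\|\bph\|_{H^{1/2}(\partial\Omega)}
<\frac1{4C_{\mathbb A}c_0(c_0+c_1^*)C_\Sigma}.
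\end{equation}
Here $H^{1/2}_\bullet(\Sigma)$ consists of the functions whose zero extensions belong to $H^{1/2}(\partial\Omega^\pm)$, and $C_{\mathbb A}$ is the ellipticity constant. The constants $c_0$ and $c_1^*$ come from the embeddings of $\mathring H^1(\Omega)$ and $H^1(\Omega^\pm)$ in $L^4$, and $C_\Sigma$ is the norm of a lifting of the data.

In this paper we examine how much of \eqref{old} is needed. First, we introduce a number $\Lambda(g,\bph_\Sigma)$, which does not involve the Dirichlet data, and prove in Theorem \ref{T-ex} that the problem is solvable in every dimension $n\ge2$ if $\Lambda<1$. The proof adapts the arguments of \cite{Leray,KY} to discontinuous and non-solenoidal velocities. The condition $\Lambda<1$ follows from \eqref{old}. It also follows from the smallness of $g$ and $\bph_\Sigma$ alone in weaker norms, and it holds, for example, for every harmonic divergence in the plane when $\bph_\Sigma={\bf 0}$ (Corollary \ref{C-ex}).

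In view of \cite{KPR,Zhang}, one might expect the remaining restriction to be removable, at least for $n=2$. Our second result, Theorem \ref{T-non}, shows that it is not, and that the constant $1$ cannot be increased: for smooth data in the disc with $\Lambda$ arbitrarily close to $1$, there may be no weak solution at all. We know of no earlier non-existence result for this problem. The example rests on a resonance in the rotationally symmetric class, and the main task is to exclude non-symmetric solutions of any size. We first show that every solution lies within a distance of order $(1+|t|)^{1/2}$, with a small constant, of a multiple $t\bw_0$ of one circular flow. We then show that every solution in this region is symmetric.

\section{Anisotropic Navier-Stokes system in a domain with a transversal interface}

Let $n\ge 2$, and let $\E(\bu)$ be the symmetric gradient of $\bu$, with entries $E_{j\beta}(\bu)=\frac12(\partial_ju_\beta+\partial_\beta u_j)$. Repeated indices are summed. The following hypotheses are those of \cite{KMW}.

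\begin{assumption}\label{A}
The set $\Omega\subset\R^n$ is a bounded Lipschitz domain with connected boundary. It is the disjoint union of two Lipschitz domains $\Omega^\pm$ and a Lipschitz interface $\Sigma$, whose closure meets $\partial\Omega$ transversally. The real coefficients $a_{ij}^{\alpha\beta}\in L^\infty(\Omega)$ satisfy $a_{ij}^{\alpha\beta}=a_{\alpha j}^{i\beta}=a_{i\beta}^{\alpha j}$ and, almost everywhere,
\begin{equation}\label{ell}
a_{ij}^{\alpha\beta}M_{i\alpha}M_{j\beta}\ge C_{\mathbb A}^{-1}|M|^2\quad\text{for all symmetric trace-free }M\in\R^{n\times n}.
\end{equation}
\end{assumption}

We put $\Gamma^\pm=\partial\Omega^\pm\setminus\overline\Sigma$ and $\Omega_\Sigma=\Omega^+\cup\Omega^-$. Functions on $\Omega_\Sigma$ are differentiated separately in $\Omega^+$ and $\Omega^-$. The unit normal $\bnu$ points outward on $\partial\Omega$, and from $\Omega^+$ to $\Omega^-$ on $\Sigma$. With $(\boldsymbol{\mathfrak L}\bu)_i=\partial_\alpha(a_{ij}^{\alpha\beta}E_{j\beta}(\bu))$, the Dirichlet-transmission problem is
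\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\boldsymbol{\mathfrak L}\bu^\pm-\nabla\pi^\pm={\bf f}^\pm+(\bu^\pm\cdot\nabla)\bu^\pm,\quad \dv\bu^\pm=g&\text{in }\Omega^\pm,\\[2pt]
\bu^+-\bu^-=\bph_\Sigma,\quad {\bf t}^++{\bf t}^-=\bps_\Sigma&\text{on }\Sigma,\\[2pt]
\bu^\pm=\bph^\pm&\text{on }\Gamma^\pm,
\end{array}\right.
\end{equation}
where ${\bf t}^\pm$ are the outward conormal derivatives of $(\bu^\pm,\pi^\pm)$. An isotropic viscosity $\mu$ corresponds to $a_{ij}^{\alpha\beta}=\mu(\delta_{\alpha j}\delta_{\beta i}+\delta_{\alpha\beta}\delta_{ij})$, that is, to $\boldsymbol{\mathfrak L}\bu=\dv(2\mu\E(\bu))$.

\section{Functional framework and weak formulation}

We write $\|\cdot\|_q$ for the $L^q$ norm and $q'$ for the conjugate exponent. A ring over a Sobolev space indicates zero trace. Let $V=\{\bw\in\mathring H^1(\Omega)^n:\dv\bw=0\}$, and let $\mathcal V=V\cap\mathcal D(\Omega)^n$, which is dense in $V$. Define
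\[
a(\bu,\bxi)=\int_{\Omega_\Sigma}a_{ij}^{\alpha\beta}E_{j\beta}(\bu)E_{i\alpha}(\bxi)\,dx,\qquad
b(\bu,\bw,\bxi)=\int_{\Omega_\Sigma}(\bu\cdot\nabla)\bw\cdot\bxi\,dx.
\]
By \eqref{ell} and the first Korn inequality, $\|\bw\|_a=a(\bw,\bw)^{1/2}$ is an equivalent Hilbert norm on $V$, and
\begin{equation}\label{korn}
\|\nabla\bw\|_2^2\le2C_{\mathbb A}\|\bw\|_a^2,\qquad\bw\in V.
\end{equation}
Put $s=\max\{2,n/2\}$. Let $\varkappa=n/(n-1)$ if $n\ge3$, and let $\varkappa\in(1,2)$ be arbitrary if $n=2$. On each of $\Omega$ and $\Omega^\pm$, the Sobolev and H\"older inequalities give the continuous inclusions
\begin{equation}\label{emb}
H^1\cdot L^2\subset L^\varkappa,\qquad H^1\cdot H^1\subset W^{1,\varkappa}\subset L^{s'},\qquad W^{1,s}\subset L^{\varkappa'},\qquad W^{1,s}\cdot W^{1,\varkappa}\subset W^{1,1}.
\end{equation}
We use the theorems of Bogovskii and de Rham in the following form (see \cite[Chapter III]{Galdi} and \cite[Section II.2]{Sohr}).

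\begin{proposition}\label{P-Bog}
Let $1<q<\infty$. The divergence maps $\mathring W^{1,q}(\Omega)^n$ onto the space of functions in $L^q(\Omega)$ with zero mean. Every bounded linear functional on $\mathring W^{1,q}(\Omega)^n$ that vanishes on $\mathcal V$ has the form $\bxi\mapsto\int_\Omega\pi\dv\bxi\,dx$ with $\pi\in L^{q'}(\Omega)$.
\end{proposition}

We call $(g,\bph_\Sigma,\bph^+,\bph^-)$ {\it admissible} if $g\in L^s(\Omega)$, if there are $\boldsymbol\Phi^\pm\in W^{1-1/s,s}(\partial\Omega^\pm)^n$ with $\boldsymbol\Phi^\pm=\bph^\pm$ on $\Gamma^\pm$ and $\boldsymbol\Phi^+-\boldsymbol\Phi^-=\bph_\Sigma$ on $\Sigma$, and if
\[
\int_\Omega g\,dx=\int_{\Gamma^+}\bph^+\cdot\bnu\,d\sigma+\int_{\Gamma^-}\bph^-\cdot\bnu\,d\sigma+\int_\Sigma\bph_\Sigma\cdot\bnu\,d\sigma .
\]
For $n\le4$ we have $s=2$, and these conditions are necessary for a solution in $H^1(\Omega_\Sigma)^n$ to exist. The data of \cite[Theorem 7.5]{KMW} are admissible, but we do not require $\bph_\Sigma\in H_\bullet^{1/2}(\Sigma)^n$. Admissible data have a {\it lifting}, that is, a field $\bv\in W^{1,s}(\Omega_\Sigma)^n$ with divergence $g$, jump $\bph_\Sigma$ and boundary values $\bph^\pm$. To obtain it, extend $\boldsymbol\Phi^\pm$ to $\Omega^\pm$ and correct the divergence by Proposition \ref{P-Bog}.

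As in \cite{KMW}, the force ${\bf f}^\pm$ belongs to the dual of $\{\bxi\in H^1(\Omega^\pm)^n:\bxi={\bf 0}\text{ on }\Gamma^\pm\}$, and $\bps_\Sigma$ to the dual of $H^{1/2}_\bullet(\Sigma)^n$. These data enter only through the functional $\bF\in H^{-1}(\Omega)^n$ given by
\[
\langle\bF,\bxi\rangle=\langle\bps_\Sigma,\bxi|_\Sigma\rangle-\langle{\bf f}^+,\bxi|_{\Omega^+}\rangle-\langle{\bf f}^-,\bxi|_{\Omega^-}\rangle .
\]

\begin{definition}
A weak solution of \eqref{NS} is a pair $(\bu,\pi)\in H^1(\Omega_\Sigma)^n\times L^{s'}(\Omega)/\R$ such that $\bu$ has divergence $g$, jump $\bph_\Sigma$ and boundary values $\bph^\pm$, and
\begin{equation}\label{weak}
a(\bu,\bxi)+b(\bu,\bu,\bxi)-\int_\Omega\pi\dv\bxi\,dx=\langle\bF,\bxi\rangle\qquad\forall\,\bxi\in\mathring W^{1,s}(\Omega)^n.
\end{equation}
\end{definition}

For $n=2,3$ this is the notion of solution used in \cite{KMW}, by the Green identity that defines the generalized conormal derivatives there.

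For $\bv\in W^{1,s}(\Omega_\Sigma)^n$ put
\[
K_\bv(\bw,\bxi)=b(\bv,\bw,\bxi)+b(\bw,\bv,\bxi),\qquad
\bF_\bv(\bxi)=\langle\bF,\bxi\rangle-a(\bv,\bxi)-b(\bv,\bv,\bxi).
\]
By \eqref{emb}, $\bF_\bv\in V'$, and $K_\bv$ is bounded on $V\times V$ with norm at most $C\|\bv\|_{W^{1,s}(\Omega_\Sigma)}$. Moreover, the function $\bw\mapsto K_\bv(\bw,\bw)$ is weakly sequentially continuous on $V$. This follows from the Rellich theorem if $\bv^\pm\in C^\infty(\overline{\Omega^\pm})^n$, and by density in general. If $\bv$ is a lifting, then $\bu=\bv+\bw$ is the velocity of a weak solution if and only if $\bw\in V$ and
\begin{equation}\label{red}
a(\bw,\bxi)+K_\bv(\bw,\bxi)+b(\bw,\bw,\bxi)=\bF_\bv(\bxi)\qquad\forall\,\bxi\in\mathcal V.
\end{equation}
Indeed, the pressure is recovered from \eqref{emb} and Proposition \ref{P-Bog} with $q=s$.

\section{Dirichlet-transmission problem with arbitrary Dirichlet data}

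\subsection{The convective form on stationary Euler flows}

Let
\[
\mathcal E=\{\bw\in V:\ b(\bw,\bw,\bxi)=0\ \ \forall\,\bxi\in\mathcal V\}.
\]
The first part of the next lemma is classical for $n=2,3$ (cf. \cite{Amick,KP}).

\begin{lemma}\label{L-Euler}
Let Assumption \ref{A} hold and let $\bw\in\mathcal E$.
\begin{itemize}
\item[(i)] There is a unique $p\in\mathring W^{1,\varkappa}(\Omega)$ with $\nabla p=-(\bw\cdot\nabla)\bw$. The total head $P_\bw=p+\frac12|\bw|^2$ satisfies $\|P_\bw\|_{W^{1,\varkappa}(\Omega)}\le C\|\nabla\bw\|_2^2$.
\item[(ii)] If $\bv\in W^{1,s}(\Omega_\Sigma)^n$ has divergence $g$ and jump $\bph_\Sigma$, then $-K_\bv(\bw,\bw)$ equals
\begin{equation}\label{N}
N(\bw):=\int_\Omega gP_\bw\,dx-\int_\Sigma\big(P_\bw\,\bph_\Sigma\cdot\bnu+(\bw\cdot\bnu)(\bw\cdot\bph_\Sigma)\big)\,d\sigma .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{emb} and Proposition \ref{P-Bog}, there is $p\in W^{1,\varkappa}(\Omega)$ with the required gradient. By the Hardy inequality, $|\nabla p|/\operatorname{dist}(\cdot,\partial\Omega)$ is integrable. In a chart where $\Omega$ is given by $x_n>\gamma(x')$, with $\gamma$ Lipschitz, put $p_t(x')=p(x',\gamma(x')+t)$. Then $t^{-1}\|\nabla_{x'}p_t\|_1$ is integrable near $t=0$, so $\|\nabla_{x'}p_t\|_1\to0$ along a sequence $t\to0$. Since $p_t$ converges in $L^1$ to the trace of $p$, this trace is locally constant. As $\partial\Omega$ is connected, we may normalize it to be zero. The estimate follows from \eqref{emb} and the Poincar\'e inequality.

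(ii) The last inclusion in \eqref{emb} allows us to apply the divergence theorem in $\Omega^\pm$, and all integrals over $\partial\Omega$ vanish. We obtain
\[
b(\bw,\bv,\bw)=\int_\Sigma(\bw\cdot\bnu)(\bw\cdot\bph_\Sigma)\,d\sigma+\int_\Omega\bv\cdot\nabla p\,dx,\qquad
b(\bv,\bw,\bw)=\frac12\int_\Omega\bv\cdot\nabla|\bw|^2dx,
\]
and $\int_\Omega\bv\cdot\nabla P_\bw\,dx=\int_\Sigma P_\bw\bph_\Sigma\cdot\bnu\,d\sigma-\int_\Omega gP_\bw\,dx$. These three identities give the assertion.
\end{proof}

The Dirichlet data do not appear in \eqref{N}. We define
\begin{equation}\label{Lambda}
\Lambda(g,\bph_\Sigma)=\sup\{N(\bw):\ \bw\in\mathcal E,\ \|\bw\|_a\le1\}.
\end{equation}
This function of $(g,\bph_\Sigma)$ is non-negative, subadditive and positively homogeneous.

\subsection{Existence of a weak solution}

\begin{theorem}\label{T-ex}
Let $n\ge2$ and let Assumption \ref{A} hold. Let $(g,\bph_\Sigma,\bph^+,\bph^-)$ be admissible and
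\[
\Lambda(g,\bph_\Sigma)<1.
\]
Then problem \eqref{NS} has a weak solution for all ${\bf f}^\pm$ and $\bps_\Sigma$.
\end{theorem}

\begin{proof}
Fix a lifting $\bv$. Choose finite-dimensional spaces $V_1\subset V_2\subset\dots\subset\mathcal V$ whose union is dense in $\mathcal V$ for the $C^1(\overline\Omega)$ norm. For $\lambda\in[0,1]$ consider the problem
\begin{equation}\label{gal}
\bw\in V_j,\qquad a(\bw,\bxi)+\lambda\big(K_\bv(\bw,\bxi)+b(\bw,\bw,\bxi)-\bF_\bv(\bxi)\big)=0\quad\forall\,\bxi\in V_j.
\end{equation}
We claim that there is $i_0$ such that all solutions with $j\ge i_0$ and $\lambda\in[0,1]$ satisfy $\|\bw\|_a<i_0$.

Otherwise there are solutions $R_i\bw_i$ with parameters $j_i\to\infty$ and $\lambda_i$, where $\|\bw_i\|_a=1$ and $R_i\to\infty$. We may assume that $\lambda_i\to\lambda$, and that $\bw_i\to\bw$ weakly in $V$ and strongly in $L^2$. Taking $\bxi=\bw_i$ gives
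\[
1+\lambda_iK_\bv(\bw_i,\bw_i)=\lambda_iR_i^{-1}\bF_\bv(\bw_i).
\]
Hence $-\lambda K_\bv(\bw,\bw)=1$, and in particular $\lambda>0$. Next fix $\bxi\in\bigcup_jV_j$ and divide \eqref{gal} by $R_i^2$. In the limit we find $b(\bw,\bw,\bxi)=0$, so $\bw\in\mathcal E$. Since $\|\bw\|_a\le1$, Lemma \ref{L-Euler} yields $1=\lambda N(\bw)\le\Lambda<1$. This contradiction proves the claim.

For $\lambda=0$, problem \eqref{gal} is an invertible linear system. By the homotopy invariance of the Brouwer degree, for each $j\ge i_0$ there is a solution with $\lambda=1$ and norm less than $i_0$. A subsequence of these solutions converges weakly in $V$ and strongly in $L^2$, and its limit satisfies \eqref{red}.
\end{proof}

\begin{corollary}\label{C-ex}
Let Assumption \ref{A} hold and let the data be admissible. Let $q_1=n/2$ and $q_2=n-1$ if $n\ge3$, and let $q_1,q_2\in(1,2]$ if $n=2$. There is $c=c(\Omega^\pm,q_1,q_2)>0$ such that $\Lambda(g,\bph_\Sigma)<1$, and hence \eqref{NS} is solvable, whenever
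\[
\|g-g_0\|_{L^{q_1}(\Omega)}+\|\bph_\Sigma-{\bf r}\|_{L^{q_2}(\Sigma)}<c\,C_{\mathbb A}^{-1}.
\]
Here $g_0$ may be any harmonic function in $L^2(\Omega)$ if $n=2$, and any non-positive constant if $n\ge3$. The field ${\bf r}$ may be any infinitesimal rigid motion with ${\bf r}\cdot\bnu\ge0$ on $\Sigma$.
\end{corollary}

\begin{proof}
Functions in $W^{1,\varkappa}(\Omega)$ belong to $L^{q_1'}(\Omega)$ and have traces in $L^{q_2'}(\Sigma)$, where for $n=2$ we take $\varkappa$ close to $2$. Applying this to $P_\bw$ and $\bw\otimes\bw$ in \eqref{N}, and using \eqref{korn}, we get
\[
\Lambda(g-g_0,\bph_\Sigma-{\bf r})\le c^{-1}C_{\mathbb A}\big(\|g-g_0\|_{L^{q_1}(\Omega)}+\|\bph_\Sigma-{\bf r}\|_{L^{q_2}(\Sigma)}\big).
\]
By subadditivity it remains to show that $\Lambda(g_0,{\bf r})=0$. For every $\bv\in W^{1,s}(\Omega_\Sigma)^n$ with divergence $g_0$ and jump ${\bf r}$, we have
\[
K_\bv(\bw,\bw)=\int_{\Omega_\Sigma}\bw\cdot\Big(\E(\bv)-\frac{g_0}2I\Big)\bw\,dx+\frac12\int_\Sigma({\bf r}\cdot\bnu)|\bw|^2d\sigma,\qquad\bw\in V.
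\]
Take $\bv^+=\bv_0+{\bf r}$ and $\bv^-=\bv_0$, with $\bv_0$ chosen as follows. If $n\ge3$, let $\bv_0=g_0\bx/n$. If $n=2$, the domain is simply connected, and $g_0$ has a harmonic conjugate $g_0^*$. Its gradient belongs to $H^{-1}$, so $g_0^*\in L^2(\Omega)$ by Proposition \ref{P-Bog}. Let $\bv_0\in H^1(\Omega)^2$ be a holomorphic primitive of $(g_0+ig_0^*)/2$. In both cases $\dv\bv=g_0$ and $\E(\bv)\ge\frac12g_0I$. Thus $K_\bv(\bw,\bw)\ge0$, and Lemma \ref{L-Euler}(ii) completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{T-ex} contains \cite[Theorem 7.5(i)]{KMW}. Indeed, under \eqref{old} the lifting constructed there satisfies $\|\bv^\pm\|_{H^1(\Omega^\pm)}<(4C_{\mathbb A}c_0(c_0+c_1^*))^{-1}$. By the H\"older inequality,
\[
|K_\bv(\bw,\bw)|\le c_0(c_0+c_1^*)\big(\|\bv^+\|_{H^1(\Omega^+)}+\|\bv^-\|_{H^1(\Omega^-)}\big)\|\nabla\bw\|_2^2,
\]
so \eqref{korn} gives $\Lambda<1$.
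\end{remark}

\section{A resonant linear problem in the disc}

From now on $\Omega$ is the unit disc, with polar coordinates $(r,\theta)$. We write $\bx^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, so that $V=\nabla^\perp\mathring H^2(\Omega)$. A field of the form $\alpha(r)\bx^\perp$ is called {\it circular}. The average of any $\bw\in V$ over all rotations is circular. We put
\[
y=-\log r\in[0,\infty),
\]
and a prime on a radial function always means $d/dy$. The construction depends on a parameter $\rho=e^{-y_0}$, which is assumed to be sufficiently small. All constants denoted by $C$ are absolute; in particular, they do not depend on $\rho$.

\subsection{The viscosity, the divergence and the null vectors}

Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$. Let
\[
m=100,\qquad\omega=1-r^m,\qquad\bw_0=\omega\,\bx^\perp.
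\]
Define the isotropic viscosity $\mu$ and the weight $\tau$ by
\begin{equation}\label{mu}
\mu'=(m+2)\big(1-\eta(y-y_0)\big)\mu,\qquad\mu|_{y=0}=1,\qquad\tau=\mu\omega'=m\mu r^m.
\end{equation}
Thus $\mu\ge1$, $\mu=r^{-m-2}$ for $r\ge\rho$, and $\mu$ is constant near the origin. In the disc $B_\rho=\{r<\rho\}$ we have $\rho^{-102}\le\mu\le C\rho^{-102}$. Furthermore,
\begin{equation}\label{tau}
\tau=me^{2y}\ \text{ on }[0,y_0],\qquad -m\tau\le\tau'\le2\tau,\qquad \tau^2/\mu=m\tau r^m\le m^2e^{(2-m)y}.
\end{equation}
Define $v$ and $G$ by
\begin{equation}\label{v}
rv=\frac{\tau'-2\tau}{2\omega-\omega'}=-\frac{(m+2)\,\eta(y-y_0)\,\tau}{2-(m+2)r^m},\qquad G'=\frac{rv}{\mu}\,G,\qquad G|_{y=0}=1,
\end{equation}
where $v=0$ for $r\ge\rho$. Finally, put
\[
\bv=v\,\be_r,\qquad g=\dv\bv,\qquad\bw^*=G\bw_0.
\]
Since $m$ is even, $\mu$, $G$, $\bv$ and $g$ are smooth on $\overline\Omega$. The field $\bv$ is supported in $B_\rho$, and
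\begin{equation}\label{vb}
r|v|\le C\tau,\qquad|v|\le C\rho^{-3},\qquad0<G\le1.
\end{equation}
For plane vector fields one has
\begin{equation}\label{lamb}
(\bu\cdot\nabla)\bw+(\bw\cdot\nabla)\bu=\nabla(\bu\cdot\bw)+(\curl\bw)\bu^\perp+(\curl\bu)\bw^\perp.
\end{equation}
Since $\curl\bv=0$, the linear part of \eqref{red} is the rotation-invariant form
\[
L(\bw,\bxi):=a(\bw,\bxi)+K_\bv(\bw,\bxi)=\int_\Omega\big(2\mu\,\E(\bw):\E(\bxi)+v\,(\curl\bw)\,\xi_\theta\big)dx.
\]
Note that $\|\nabla\bw\|_2\le\|\bw\|_a$ on $V$. Each $\bw\in V$ has a unique decomposition
\begin{equation}\label{dec}
\bw=t\bw_0+\bz,\qquad t\in\R,\qquad\bz\in Z:=\Big\{\bz\in V:\int_{B_\rho}\curl\bz\,dx=0\Big\},
\end{equation}
and $|t|\le C\rho^{-1}\|\bw\|_a$, because $\int_{B_\rho}\curl\bw_0\,dx=2\pi\rho^2(1-\rho^m)$.

\begin{lemma}\label{L-null}
The following assertions hold.
\begin{itemize}
\item[(i)] $L(\bw_0,\bxi)=L(\bxi,\bw^*)=0$ for all $\bxi\in V$.
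\item[(ii)] $|K_\bv(\bz,\bxi)|\le C\rho^{48}\|\bz\|_a\|\bxi\|_a$ for all $\bz\in Z$ and $\bxi\in V$.
\item[(iii)] There is $F\in C^2(\R)$ such that the map $\mathcal N:V\to V$, given by $\mathcal N(\nabla^\perp\phi)=F(\phi)\nabla^\perp\phi$ for $\phi\in\mathring H^2(\Omega)$, satisfies $\bw^*=\bw_0+\mathcal N(\bw_0)$ and
\[
\|\mathcal N(\bw_1)-\mathcal N(\bw_2)\|_a\le C\rho^{45}\big(1+\|\nabla\bw_1\|_2+\|\nabla\bw_2\|_2\big)^2\|\nabla(\bw_1-\bw_2)\|_2 .
\]
\item[(iv)] In the notation \eqref{dec}, $L(\bw,\bw)\ge\frac12\|\bz\|_a^2-C\rho^{90}t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By density and averaging, it suffices to consider smooth circular $\bxi$. For circular fields,
\[
L(\alpha\bx^\perp,\beta\bx^\perp)=2\pi\int_0^\infty r^2\big(\mu\alpha'\beta'+rv(2\alpha-\alpha')\beta\big)dy.
\]
This vanishes for $\alpha=\omega$, since \eqref{v} says that $(r^2\tau)'=r^3v(2\omega-\omega')$. By the equation for $G$, the form
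\[
L(\alpha\bx^\perp,G\beta\bx^\perp)=2\pi\int_0^\infty r^2G\,(\mu\alpha'\beta'+2rv\alpha\beta)\,dy
\]
is symmetric in $\alpha$ and $\beta$. Hence $L(\bxi,G\bw_0)=L(\bw_0,G\bxi)=0$.

(ii) Korn's inequality for fields with zero mean curl (see \cite[Chapter I]{Oleinik}) is invariant under dilations. It gives
$\|\nabla\bz\|_{L^2(B_\rho)}\le C\|\E(\bz)\|_{L^2(B_\rho)}\le C\rho^{51}\|\bz\|_a$. Now use \eqref{vb} and $\|\bxi\|_2\le C\|\bxi\|_a$.

(iii) The stream function $\phi_0$ of $\bw_0$ satisfies $\partial_r\phi_0=r\omega$, so it is strictly increasing in $r$. Define $F$ by $F(\phi_0)=G-1$, and extend it by constants outside the range of $\phi_0$. With dots denoting derivatives of $F$, we have $\dot F(\phi_0)=-Gv/(\mu r\omega)$ and $\ddot F(\phi_0)=(r\omega)^{-1}\partial_r[\dot F(\phi_0)]$. By \eqref{v}, these functions vanish for $r\ge\rho$, and are bounded by $Cr^{m-2}$ and $Cr^{m-4}$, respectively. Thus $F\in C^2(\R)$ and $\|F\|_{C^2}\le C\rho^{96}$.

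For $\bw=\nabla^\perp\phi\in V$, the field $F(\phi)\bw$ is solenoidal and has zero trace. Its derivatives are $F(\phi)\partial_j\bw+\dot F(\phi)(\partial_j\phi)\bw$. Since $\|\phi\|_\infty+\|\nabla\phi\|_4\le C\|\nabla\bw\|_2$, the asserted estimate holds for the $L^2$ norm of the gradient, with $\rho^{96}$ in place of $\rho^{45}$. It remains to use $\mu^{1/2}\le C\rho^{-51}$.

(iv) By (i), $L(\bw,\bw)=L(\bz,\bz)-tL(\bz,\mathcal N(\bw_0))$. By (ii) and (iii), this is at least $\frac34\|\bz\|_a^2-C\rho^{45}|t|\|\bz\|_a$. Young's inequality gives the result.
\end{proof}

\subsection{Estimates for the non-zero Fourier modes}

McLeod \cite[Chapter 10]{HM} proved that the stationary Orr-Sommerfeld operator of the plane Poiseuille flow is injective, by testing it with the stream function divided by the velocity profile. Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} extended this to Couette-Poiseuille flows. We use the same multiplier in Lemma \ref{L-coer}; the viscosity \eqref{mu} was chosen to make it coercive. Lemma \ref{L-second} provides a second multiplier, which gains a power of the amplitude $t$.

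Let $k\ne0$ be an integer and $\ell=k^2-1$. For a complex function $\chi(y)$ put
\[
[\chi]_k=\nabla^\perp(r\chi e^{ik\theta})=\big(-ik\chi\,\be_r+(\chi-\chi')\be_\theta\big)e^{ik\theta}.
\]
Up to the factor $e^{ik\theta}$, this field has
\begin{equation}\label{polar}
E_{rr}=-E_{\theta\theta}=\frac{ik\chi'}r,\qquad2E_{r\theta}=\frac{\chi''+\ell\chi}r,\qquad\curl=\frac{\chi''-2\chi'-\ell\chi}r.
\end{equation}
We call $\chi$ a {\it $k$-profile} if $r\chi e^{ik\theta}\in C^\infty(\overline\Omega)$ and $\chi(0)=0$. In that case $[\chi]_k$ is tangent to $\partial\Omega$, and $\chi$ is the product of $r^{|k|-1}$ and a smooth function of $r^2$. For this reason no terms at $y=\infty$ arise in the integrations by parts below. Integrals without limits are taken over $(0,\infty)$ with respect to $y$.

For $k$-profiles $h$ and $\chi$, with $f=\omega h$, define
\begin{align*}
A_k(h,\chi)&=\int\mu\big((f''+\ell f)(\bar\chi''+\ell\bar\chi)+4k^2f'\bar\chi'\big)+2m\,h'(0)\bar\chi'(0)\\
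&\qquad+\int rv\,(f''-2f'-\ell f)(\bar\chi-\bar\chi'),\\
B_k(h,\chi)&=\int r^2\omega^2(h'\bar\chi'+\ell h\bar\chi).
\end{align*}
Since $\mu\omega'=\tau$ and $\mu\omega''=-m\tau$, the first integral in $A_k$ equals
\begin{equation}\label{split}
\int\mu\omega\big((h''+\ell h)(\bar\chi''+\ell\bar\chi)+4k^2h'\bar\chi'\big)+\int\tau\big((2h'-mh)(\bar\chi''+\ell\bar\chi)+4k^2h\bar\chi'\big).
\end{equation}
We write $|\chi|_*^2=\int\mu\omega|\chi|^2$ and
\[
D_k(\chi)^2=|\chi''+\ell\chi|_*^2+4k^2|\chi'|_*^2,\qquad X_k^2=D_k(h)^2+\int\tau|h'|^2,\qquad Y_k^2=B_k(h,h).
\]

\begin{lemma}\label{L-coer}
For all $k\ne0$ and all $k$-profiles $h$,
\begin{gather}
|h''|_*^2+k^2|h'|_*^2+\ell^2|h|_*^2+k^2Y_k^2+\int\mu|h'|^2+\sup_{y>0}\frac{|h(y)|^2}y\le CX_k^2,\label{X}\\
\re A_k(h,h)\ge\tfrac1{100}X_k^2.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
The last two terms in \eqref{X} are bounded by $X_k^2$, because $1\le\mu\le\mu\omega+\tau$ and $h(0)=0$. If $|k|\ge2$, integration by parts gives
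\[
\ell|h|_*^2=\re\int\mu\omega(h''+\ell h)\bar h+|h'|_*^2+\re\int\mu'\omega h'\bar h-\frac12\int\tau'|h|^2.
\]
The last term is at most $\frac m2\int_{y_0}^\infty\tau|h|^2\le|h|_*^2$, since $\tau/(\mu\omega)=m/(e^{my}-1)$. Also $0\le\mu'\le(m+2)\mu$ and $\ell-1\ge k^2/2$. Young's inequality therefore yields $k^4|h|_*^2\le CD_k(h)^2$. This bounds the first three terms in \eqref{X}; for $|k|=1$ these bounds are immediate. Finally, $Y_k^2\le|h'|_*^2+\ell|h|_*^2$, and \eqref{X} follows.

We turn to \eqref{coer}. Since $\tau(0)=m$,
\[
2\re\int\tau h'\bar h''=-m|h'(0)|^2-\int\tau'|h'|^2,\qquad
-\re\int\tau h\bar h''=\int\tau|h'|^2+\re\int\tau'h\bar h'.
\]
Insert these identities in \eqref{split} and use \eqref{tau}. The total contribution at $y=0$ is $m|h'(0)|^2\ge0$, and we obtain
\begin{equation}\label{main}
\re A_k(h,h)\ge D_k(h)^2+(m-2)\int\tau|h'|^2+I-CI_0,
\end{equation}
where
\begin{align*}
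I&=\int_0^{y_0}\tau\big((2m+6k^2-2)\re(h\bar h')-m\ell|h|^2\big)dy,\\
I_0&=\int_{y_0}^\infty\tau\big(|h''|+|h'|+\ell|h|+r^m|h|\big)\big(|h|+|h'|\big)dy.
\end{align*}
By \eqref{vb}, the term $CI_0$ accounts also for the last integral in $A_k$. The Cauchy-Schwarz inequality, \eqref{tau} and \eqref{X} give $I_0\le C(X_kQ+Q^2)$, where
\[
Q^2=\int_{y_0}^\infty e^{(2-m)y}(|h|^2+|h'|^2)\,dy=o(1)X_k^2.
\]
Here and below $o(1)$ tends to zero as $\rho\to0$, uniformly in $k$ and $h$. Thus $I_0=o(1)X_k^2$, and it remains to estimate $I$.

{\it Case $|k|=1$.} On $(0,y_0)$ the coefficient of $|h'|^2$ in the first two terms of \eqref{main} is
\[
W=4\mu\omega+(m-2)\tau=e^{2y}(9796+4e^{100y}).
\]
Since $|h(y)|\le\int_0^ye^{2\bar y}|h'(\bar y)|\,d\bar y$, we have
\[
|I|\le m(m+2)\Big(\int_0^{y_0}e^{2y}|h'|\,dy\Big)^2
\le10200\int_0^\infty\frac{e^{2y}\,dy}{9796+4e^{100y}}\int_0^{y_0}W|h'|^2dy.
\]
Splitting the numerical integral at $y=1/5$ shows that it is less than $(4\cdot9796)^{-1}+e^{-19}$. Hence $|I|\le\frac12\int_0^{y_0}W|h'|^2dy$, and $\re A_k(h,h)\ge(\frac12-o(1))X_k^2$.

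{\it Case $|k|\ge2$.} Since $\tau'=2\tau$ on $(0,y_0)$, we have $\int_0^{y_0}\tau\re(h\bar h')\,dy\ge-\int_0^{y_0}\tau|h|^2dy$. Therefore
\[
I\ge-\big(m(k^2+1)+6k^2\big)\int_0^{y_0}\tau|h|^2dy\ge-131k^2\int_0^{y_0}\tau|h|^2dy.
\]
On this interval $\int_0^y\tau\le y\tau(y)$. Integration by parts and Young's inequality then give
\[
\int_0^{y_0}\tau|h|^2dy\le2y_0\tau(y_0)|h(y_0)|^2+4\int_0^{y_0}y^2\tau|h'|^2dy.
\]
For $x>0$ we have $e^x-1\ge x^2(\frac1x+\frac12+\frac x6+\frac{x^2}{24})\ge\frac43x^2$. Hence $\mu\omega=\tau(e^{my}-1)/m\ge\frac43my^2\tau$, and the last term above is at most $\frac3{100}|h'|_*^2$. As $\mu$ is non-decreasing in $y$, \eqref{X} shows that
\[
k^2y_0\tau(y_0)|h(y_0)|^2\le my_0\rho^mk^2\int_{y_0}^\infty\mu(|h|^2+|h'|^2)\,dy=o(1)X_k^2.
\]
Thus $I\ge-3.93k^2|h'|_*^2-o(1)X_k^2$. Since $D_k(h)^2\ge4k^2|h'|_*^2$, we conclude that $\re A_k(h,h)\ge(\frac{0.07}4-o(1))X_k^2$.
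\end{proof}

For $|k|=1$ the form $B_k$ vanishes on constants, which correspond to translations of $\bw_0$. To account for them we put
\[
c_k=h|_{y=1}\ \text{ if }|k|=1,\qquad c_k=0\ \text{ if }|k|\ge2.
\]
Then $[c_k]_k$ is a constant vector field.

\begin{lemma}\label{L-second}
Let $h$ be a $k$-profile and $t\in\R$. Put
\[
d=(1+|t|)^{-1/3},\quad\delta=(1+|tk|)^{-1/3},\quad h^\delta=\eta(y/\delta)h,\quad S_k^2=X_k^2+|tk|Y_k^2.
\]
Then
\begin{gather}
|tk|\re B_k(h,h^\delta)-|A_k(h,h^\delta)|\ge\tfrac12|tk|Y_k^2-CX_k^2,\qquad D_k(h^\delta)\le CS_k,\label{s1}\\
\|[\omega(h-c_k)]_k\|_2\le CY_k,\label{s2}\\
|c_k|\le CdS_k,\qquad\|[h-c_k]_k\|_2+\|[h^\delta-c_k]_k\|_2\le Cd^{1/2}S_k.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
On $(0,1)$ both $\mu\omega$ and $r\omega$ are comparable to $y$. Let $J=\int_0^1|h'|^2(y+\delta)^{-1}dy$. By \eqref{X} and Lemma \ref{L-app}(iii),(iv), for every $\vartheta>0$,
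\begin{equation}\label{J}
k^2\int_0^1\frac{|h|^2}y\,dy\le CX_k^2,\qquad J\le\vartheta|tk|Y_k^2+C_\vartheta X_k^2.
\end{equation}
In particular $J\le CS_k^2$. Since $\int_0^\delta|h|^2dy\le\delta^2\int_0^\delta|h'|^2dy$, we also have
\[
T:=\frac1\delta\int_0^\delta\big(|h'|^2+(\delta^{-2}+k^2)|h|^2\big)dy+\int_{\delta/2}^1\frac{|h'|^2+k^2|h|^2}y\,dy\le C(J+X_k^2).
\]
The functions $h^\delta$ and $h$ agree for $y\ge\delta$, so the Leibniz rule gives
\begin{equation}\label{T}
D_k(h^\delta)^2\le C(X_k^2+T),\qquad|B_k(h,h^\delta)-Y_k^2|\le C\delta^3T,\qquad\|[h-h^\delta]_k\|_2^2\le C\delta T.
\end{equation}
In $A_k(h,h^\delta)$ the term at $y=0$ vanishes, and the last integral is bounded by $CI_0\le CX_k^2$. By \eqref{split}, the first integral is bounded by
\[
CD_k(h^\delta)\Big(D_k(h)^2+\int_{\delta/2}^\infty\frac{\tau^2}{\mu\omega}(|h'|^2+k^2|h|^2)\,dy\Big)^{1/2}.
\]
The weight $\tau^2/(\mu\omega)$ is at most $C/y$ on $(0,1)$ and at most $Ce^{(2-m)y}$ on $(1,\infty)$. By \eqref{X} it follows that $|A_k(h,h^\delta)|\le C(X_k^2+T)$. Since $|tk|\delta^3\le1$, we obtain \eqref{s1} from \eqref{T} and \eqref{J} with $\vartheta$ small.

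Lemma \ref{L-app}(i),(ii) gives
\begin{equation}\label{hc}
\int r^2|h-c_k|^2\le CY_k^2.
\end{equation}
For $|k|=1$ this uses the vanishing of $h-c_k$ at $y=1$, and for $|k|\ge2$ it uses $\ell\ge3$. Observe also that
\begin{equation}\label{l2}
\|[\chi]_k\|_2^2\le C\int r^2(|\chi'|^2+k^2|\chi|^2),\qquad k^2|h-c_k|^2=|h-c_k|^2+\ell|h|^2.
\end{equation}
Estimate \eqref{s2} follows from \eqref{hc} and \eqref{l2}.

By \eqref{X} we have $Y_k^2\le Cd^3S_k^2$. Splitting the integrals at $y=d\ge\delta$ and using \eqref{J}, we find
\begin{gather*}
|c_k|\le\int_0^1|h'|\,dy\le C\big(dJ^{1/2}+d^{-1/2}Y_k\big)\le CdS_k,\\
\int r^2(|h'|^2+\ell|h|^2)\le Cd(J+X_k^2)+Cd^{-2}Y_k^2\le CdS_k^2.
\end{gather*}
Together with \eqref{hc}, \eqref{l2} and the last bound in \eqref{T}, this proves \eqref{s3}.
\end{proof}

\section{A Dirichlet-transmission problem without weak solutions}

Let $\mu$ and $g$ be as in Section 5, let $\Sigma$ be a diameter of the disc, and take
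\begin{equation}\label{data}
\bph^\pm={\bf 0},\qquad\bph_\Sigma={\bf 0},\qquad\bps_\Sigma={\bf 0},\qquad{\bf f}^\pm=-\varepsilon\bx^\perp,\qquad|\varepsilon|\le1.
\end{equation}
These data are admissible, with lifting $\bv$. The fields $\dv(2\mu\E(\bv))$ and $(\bv\cdot\nabla)\bv$ are radial multiples of $\be_r$, and hence gradients. Thus \eqref{red} becomes
\begin{equation}\label{eq}
\bw\in V,\qquad L(\bw,\bxi)+b(\bw,\bw,\bxi)=\varepsilon\int_\Omega\bx^\perp\cdot\bxi\,dx\quad\forall\,\bxi\in V.
\end{equation}

\subsection{Location of the solutions}

The form $L$ is not symmetric, and the usual energy identity is too weak for our purpose. We weight it by a function of the stream function of the solution itself. This is a weak form of the integration along closed streamlines used in the Prandtl-Batchelor theory \cite{Batchelor}.

\begin{lemma}\label{L-loc}
Every solution $\bw=t\bw_0+\bz$ of \eqref{eq}, decomposed as in \eqref{dec}, satisfies
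\[
\|\nabla\bz\|_2^2\le C|\varepsilon|(1+|t|).
\]
\end{lemma}

\begin{proof}
Take $\bxi=\bw$. Lemma \ref{L-null}(iv) gives $\frac12\|\bz\|_a^2\le Ct^2+C|\varepsilon|(|t|+\|\bz\|_a)$, so that $\|\bz\|_a\le C(|t|+|\varepsilon|)$. This proves the lemma if $|t|\le|\varepsilon|$.

If $|t|>|\varepsilon|$, then $\|\bz/t\|_a\le C$. We now take
\[
\bxi=\bw+t\mathcal N(\bw/t)=t\bw^*+\bz+\bz_1,\qquad\bz_1=t\big(\mathcal N(\bw_0+\bz/t)-\mathcal N(\bw_0)\big).
\]
By Lemma \ref{L-null}(iii), $\|\bz_1\|_a\le C\rho^{45}\|\bz\|_a$. The field $\bxi\in V$ is the product of $\bw$ and a scalar function. Hence $b(\bw,\bw,\bxi)=\frac12\int_\Omega\bxi\cdot\nabla|\bw|^2dx=0$. By Lemma \ref{L-null}(i),(ii),
\[
\tfrac12\|\bz\|_a^2\le L(\bz,\bz+\bz_1)=L(\bw,\bxi)\le C|\varepsilon|(|t|+\|\bz\|_a)\le C|\varepsilon||t|.\qedhere
\]
\end{proof}

\subsection{Symmetry of the solutions}

The exponent $1/2$ in the next statement is exactly the one required by Lemma \ref{L-loc}. The same scaling appears in the stability theorem of Chen, Li, Wei and Zhang \cite{CLWZ} for time-dependent perturbations of the Couette flow in a channel.

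\begin{proposition}\label{P-sym}
There is $c_*>0$ such that every solution $\bw=t\bw_0+\bz$ of \eqref{eq} with
$\|\nabla\bz\|_2\le c_*(1+|t|)^{1/2}$ is circular.
\end{proposition}

\begin{proof}
{\it Step 1: regularity and Fourier expansion.} The stream function of $\bw$ solves a Dirichlet problem for a fourth-order operator with smooth coefficients and principal part $\mu\Delta^2$. The right-hand side consists of a constant and second derivatives of $\bw\otimes\bw\in H^{3/4}$. Elliptic regularity \cite[Chapter 2]{LM} gives $\bw\in H^{7/4}$. Since $H^\alpha(\Omega)$ is an algebra for $\alpha>1$, iteration gives $\bw\in C^\infty(\overline\Omega)^2$. Hence the momentum equation holds pointwise, with a smooth pressure.

Write $\bz=\bz^\circ+\tilde\bz$, where $\bz^\circ$ is the average of $\bz$ over rotations. The stream function of $\tilde\bz$ vanishes to second order on $\partial\Omega$, where $\omega$ has a simple zero. Their quotient is therefore smooth on $\overline\Omega$ and vanishes on $\partial\Omega$. Expanding it in a Fourier series, we get
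\[
\tilde\bz=\sum_{k\ne0}[\omega h_k]_k,
\]
with $k$-profiles $h_k$ satisfying $h_{-k}=\bar h_k$. Let $X_k,Y_k,S_k,c_k$ correspond to $h_k$, and put
\[
X^2=\sum X_k^2,\qquad Y^2=\sum|k|Y_k^2,\qquad S^2=X^2+|t|Y^2,\qquad R=\|\nabla\bz\|_2.
\]
The sums are finite by smoothness and \eqref{polar}. By \eqref{X}, $Y\le Cd^{3/2}S$, where $d=(1+|t|)^{-1/3}$. We have to show that $S=0$.

{\it Step 2: the tested equation.} Let $\bxi=\sum_{0<|k|\le k_0}[\chi_k]_k$, where the $\chi_k$ are $k$-profiles and $\chi_{-k}=\bar\chi_k$. This field is real, smooth, solenoidal and tangent to $\partial\Omega$. We claim that
\begin{equation}\label{tested}
2\pi\sum_{0<|k|\le k_0}\big(A_k(h_k,\chi_k)+ikt\,B_k(h_k,\chi_k)\big)=-b(\bz,\bz,\bxi).
\end{equation}
Multiply the pointwise equation for $\bw$ by $\bxi$ and integrate. Gradients and rotation-invariant fields contribute nothing. The terms linear in $\bw$ give $L(\tilde\bz,\bxi)-\int_{\partial\Omega}2E_{r\theta}(\tilde\bz)\xi_\theta\,d\sigma$. By \eqref{polar} and $(\omega h_k)''(0)=2mh_k'(0)$, this equals $2\pi\sum A_k(h_k,\chi_k)$.

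By \eqref{lamb}, the cross term $b(\bw_0,\bz,\bxi)+b(\bz,\bw_0,\bxi)$ is the integral of $\big((\curl\tilde\bz)\bw_0^\perp+(2\omega-\omega')\tilde\bz^\perp\big)\cdot\bxi$. With $h=h_k$, $f=\omega h$ and $\chi=\chi_k$, the $k$-th mode contributes $2\pi$ times
\begin{multline*}
-ik\int\Big(r^2\omega(f''-2f'-\ell f)\bar\chi-(2\omega-\omega')(r^2f\bar\chi)'\Big)\\
=-ik\int\big((r^2\omega^2h')'-\ell r^2\omega^2h\big)\bar\chi=ikB_k(h,\chi).
\end{multline*}
This proves \eqref{tested}.

{\it Step 3: the nonlinear term.} We show that, for every constant vector $\be$,
\begin{equation}\label{nl}
|b(\bz,\bz,\bxi)|\le CR\Big(Y\Big(\sum D_k(\chi_k)^2\Big)^{1/2}+|c_1|\,\|\bxi-\be\|_2\Big).
\end{equation}
Put $\bze=\bz+\bz^\circ\in V$. Since $\bxi$ has no zero mode, $\int_\Omega\bz^\circ\cdot\E(\bxi)\bz^\circ dx=0$. Hence
\[
b(\bz,\bz,\bxi)=-\int_\Omega\bz\cdot\E(\bxi)\bz\,dx=-\int_\Omega\bze\cdot\E(\bxi)\tilde\bz\,dx.
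\]
Split $\tilde\bz=\bz^c+\hat\bz$, where $\bz^c=\sum_{|k|=1}[\omega c_k]_k$. We have $\|\bz^c\|_{C^1(\overline\Omega)}\le C|c_1|$, and $\bze$ vanishes on $\partial\Omega$. Writing $\E(\bxi)=\E(\bxi-\be)$ and integrating by parts, we bound the contribution of $\bz^c$ by $CR|c_1|\|\bxi-\be\|_2$.

By \eqref{polar} and $\mu\ge1$, we have $\int_\Omega\omega|\E(\bxi)|^2dx\le C\sum D_k(\chi_k)^2$. Thus \eqref{nl} will follow from
\begin{equation}\label{prod}
\int_\Omega\omega^{-1}|\bze|^2|\hat\bz|^2dx\le CR^2Y^2.
\end{equation}
Identify fields with their polar components, regarded as functions of $\theta\in\T$. Then \eqref{s2} gives
\begin{equation}\label{half}
\int_0^1\|\hat\bz(r,\cdot)\|^2_{H^{1/2}(\T)}\,r\,dr\le CY^2.
\end{equation}

Consider first the region $r<1/2$. The stream function of $\bz$ is bounded by $CR$, so $|c_1|\le CR$ and $\|\hat\bz\|_{H^1}\le CR$. Writing $\bz^\circ=U(r)\be_\theta$, we have $\sup U^2\le\int_0^1\big((\partial_rU)^2+r^{-2}U^2\big)r\,dr\le R^2$. Hence $|\bze|=|2\bz^\circ+\bz^c+\hat\bz|\le CR+|\hat\bz|$. This part of \eqref{prod} now follows from \eqref{half} and the Ladyzhenskaya inequality $\|\hat\bz\|_4^4\le C\|\hat\bz\|_2^2\|\hat\bz\|_{H^1}^2$.

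Now fix $r\in(1/2,1)$. The fields $\bze$ and $\hat\bz$ have the same Fourier modes with $|k|\ge2$; let $\bz^\sharp$ be the sum of these modes. With all norms taken on $\T$,
\[
\|\bze-\bz^\sharp\|_{L^\infty}\le C\|\bze\|_{L^2},\qquad
\|\hat\bz-\bz^\sharp\|_{L^\infty}\le C\|\hat\bz\|_{L^2},\qquad
\|\bz^\sharp\|_{L^4}^2\le C\|\bz^\sharp\|_{L^2}\|\bz^\sharp\|_{H^{1/2}},
\]
where the last inequality comes from $H^{1/4}(\T)\subset L^4(\T)$. Consequently
\[
\big\||\bze||\hat\bz|\big\|_{L^2(\T)}\le C\|\bze\|_{L^2(\T)}\|\hat\bz\|_{H^{1/2}(\T)}.
\]
Since $\bze$ vanishes for $r=1$, we have $\|\bze(r,\cdot)\|^2_{L^2(\T)}\le C(1-r)R^2\le C\omega R^2$. Integration in $r$ and \eqref{half} complete the proof of \eqref{prod}.

{\it Step 4: conclusion.} We use \eqref{tested} twice: with $\chi_k=h_k$, and with $\chi_k=i\operatorname{sgn}(tk)h_k^\delta$, where $\delta=(1+|tk|)^{-1/3}$. In \eqref{nl} we take, respectively, $\be=\sum_{|k|=1}[c_k]_k$ and $\be=\sum_{|k|=1}i\operatorname{sgn}(tk)[c_k]_k$. In both cases Lemma \ref{L-second} and the orthogonality of the modes give
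\[
|b(\bz,\bz,\bxi)|\le CR\big(YS+dS\cdot d^{1/2}S\big)\le CRd^{3/2}S^2.
\]
Take real parts in \eqref{tested} and let $k_0\to\infty$. The first choice with \eqref{coer}, and the second with \eqref{s1}, yield
\[
X^2\le CRd^{3/2}S^2,\qquad|t|Y^2\le CX^2+CRd^{3/2}S^2.
\]
Therefore $S^2\le CR(1+|t|)^{-1/2}S^2\le Cc_*S^2$. If $c_*$ is small, then $S=0$, and so $\tilde\bz={\bf 0}$.
\end{proof}

\subsection{Non-existence and optimality of the threshold}

\begin{theorem}\label{T-non}
Let $\Omega\subset\R^2$ be the unit disc and let $\lambda_0>1$. There are radial functions $\mu\in C^\infty(\overline\Omega)$ and $g\in\mathcal D(\Omega)$, and a number $\varepsilon_0>0$, such that
\[
\mu\ge1,\qquad\int_\Omega g\,dx=0,\qquad1\le\Lambda(g,{\bf 0})<\lambda_0,
\]
and such that for $0<|\varepsilon|<\varepsilon_0$ the problem
\[
\left\{\begin{array}{ll}
-\dv(2\mu\E(\bu))+(\bu\cdot\nabla)\bu+\nabla\pi=\varepsilon\bx^\perp,\quad\dv\bu=g&\text{in }\Omega,\\[2pt]
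\bu={\bf 0}&\text{on }\partial\Omega
\end{array}\right.
\]
has no solution in $H^1(\Omega)^2\times L^2(\Omega)$. Equivalently, problem \eqref{NS} with the admissible data \eqref{data} has no weak solution. In particular, Theorem \ref{T-ex} becomes false if $1$ is replaced by any larger constant.
\end{theorem}

\begin{proof}
Take $\mu$ and $g$ from Section 5. By Lemma \ref{L-null}(iv) and the bound for $t$ following \eqref{dec},
\[
-K_\bv(\bw,\bw)=\|\bw\|_a^2-L(\bw,\bw)\le(1+C\rho^{88})\|\bw\|_a^2,\qquad\bw\in V.
\]
Hence $\Lambda(g,{\bf 0})<\lambda_0$ for small $\rho$. On the other hand, $\bw_0\in\mathcal E$ and $L(\bw_0,\bw_0)=0$, so $\Lambda(g,{\bf 0})\ge1$.

Choose $\varepsilon_0\le1$ with $C\varepsilon_0\le c_*^2$, where $C$ is the constant in Lemma \ref{L-loc}. Suppose that $\bu$ is a solution for some $0<|\varepsilon|<\varepsilon_0$. Then $\bw=\bu-\bv$ solves \eqref{eq}. By Lemma \ref{L-loc} and Proposition \ref{P-sym}, $\bw$ is circular. Thus $(\bw\cdot\nabla)\bw$ is parallel to $\be_r$, and $b(\bw,\bw,\bw^*)=0$. Also $L(\bw,\bw^*)=0$ by Lemma \ref{L-null}(i). Taking $\bxi=\bw^*$ in \eqref{eq}, we arrive at
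\[
0=\varepsilon\int_\Omega G\,\omega\,r^2\,dx.
\]
This is impossible, because the integral is positive.
\end{proof}

\begin{remark}
With the same viscosity and with $g/\lambda_0$ in place of $g$, the problem is solvable for every force and all compatible Dirichlet data, by Theorem \ref{T-ex}. We do not claim that $\Lambda<1$ is necessary for each individual datum. The example is two-dimensional, and it uses a variable viscosity and a non-zero divergence. It does not decide whether non-existence can occur for $n\ge3$, for constant viscosity, or through a velocity jump alone. In particular, it does not settle the question of Yudovich \cite[Problem 2b]{Yudovich} on incompressible flows with sources and sinks.
\end{remark}

\appendix
\section{One-dimensional weighted inequalities}

\begin{lemma}\label{L-app}
Let $u$ be a bounded smooth complex function on $[0,\infty)$.
\begin{itemize}
\item[(i)] For $l>0$, $\int_0^l|u|^2dy\le C\int_0^ly^2(|u'|^2+l^{-2}|u|^2)\,dy$. If $u(l)=0$, the last term can be omitted.
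\item[(ii)] If $u(1)=0$, then $\int_1^\infty e^{-2y}|u|^2dy\le\int_1^\infty e^{-2y}|u'|^2dy$.
\item[(iii)] If $u(0)=0$, $k\ne0$ is an integer and $\ell=k^2-1$, then
\[
k^2\int_0^1\frac{|u|^2}y\,dy\le C\int_0^1y\big(|u''|^2+k^2|u'|^2+\ell^2|u|^2\big)dy.
\]
\item[(iv)] For every $\vartheta>0$ there is $C_\vartheta$ such that, for all $\delta\in(0,1]$,
\[
\int_0^1\frac{|u|^2}{y+\delta}\,dy\le\frac\vartheta{\delta^3}\int_0^1y^2|u|^2dy+C_\vartheta\int_0^1\big(y|u'|^2+|u|^2\big)dy.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $u(l)=0$, apply the Cauchy-Schwarz inequality to $\int_0^l|u|^2dy=-2\re\int_0^lyu\bar u'\,dy$. In general, apply this case to $(1-\eta(y/l))u$, and note that $1\le4y^2/l^2$ on $(l/2,l)$.

(ii) This follows from $\int_1^\infty e^{-2y}|u|^2dy=\re\int_1^\infty e^{-2y}u\bar u'\,dy$.

(iii) Let $l=1/|k|$. The interval $(l,1)$ is empty unless $|k|\ge2$, and then $k^2/y\le k^4y\le2\ell^2y$ on it. On $(0,l)$ we have $|u(y)|^2/y\le\int_0^l|u'|^2$. So this part of the left-hand side is at most $|k|\int_0^l|u'|^2dy$. Now apply (i) to $u'$ and use $|k|y\le1$.

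(iv) Let $M\ge1$ and $l=M\delta$. If $2l>1$, then $(y+\delta)^{-1}\le2M$, and the last term of the right-hand side suffices. Otherwise put $H=l^{-3}\int_0^1y^2|u|^2dy$. The integral over $(l,1)$ is at most $H$. Choose $y_1\in(l,2l)$ with $|u(y_1)|^2\le H$. For $0<y<l$, the Cauchy-Schwarz inequality gives
\[
|u(y)|^2\le2H+2\log\frac{2l}y\int_0^1\bar y\,|u'(\bar y)|^2d\bar y.
\]
Integrating against $(y+\delta)^{-1}$ over $(0,l)$ and adding the two parts, we obtain
\[
\int_0^1\frac{|u|^2}{y+\delta}\,dy\le\big(1+2\log(1+M)\big)H+4M\int_0^1y|u'|^2dy.
\]
It remains to choose $M$ so that $(1+2\log(1+M))M^{-3}\le\vartheta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amick} C.J. Amick, Existence of solutions to the nonhomogeneous steady Navier-Stokes equations. Indiana Univ. Math. J. {\bf 33} (1984), 817--830.

\bibitem{AR1} C. Amrouche, M.A. Rodr\'{\i}guez-Bellido, Stationary Stokes, Oseen and Navier-Stokes equations with singular data. Arch. Ration. Mech. Anal. {\bf 199} (2011), 597--651.

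\bibitem{AR2} C. Amrouche, M.A. Rodr\'{\i}guez-Bellido, The Oseen and Navier-Stokes equations in a non-solenoidal framework. Math. Meth. Appl. Sci. {\bf 39} (2016), 5066--5090.

\bibitem{Batchelor} G.K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number. J. Fluid Mech. {\bf 1} (1956), 177--190.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei, Z. Zhang, Transition threshold for the 2-D Couette flow in a finite channel. Arch. Ration. Mech. Anal. {\bf 238} (2020), 125--183.

\bibitem{Galdi} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems, 2nd ed. Springer, New York, 2011.

\bibitem{GGKRS} G.P. Galdi, F. Gazzola, M.V. Korobkov, X. Ren, G. Sperone, On the uniqueness and structural stability of Couette-Poiseuille flow in a channel for arbitrary values of the flux. arXiv:2602.16460 (2026).

\bibitem{HM} S.P. Hastings, J.B. McLeod, Classical Methods in Ordinary Differential Equations. Amer. Math. Soc., Providence, 2012.

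\bibitem{KP} L.V. Kapitanskii, K. Pileckas, On spaces of solenoidal vector fields and boundary value problems for the Navier-Stokes equations in domains with noncompact boundaries. Trudy Mat. Inst. Steklov {\bf 159} (1983), 5--36.

\bibitem{KMW1} M. Kohr, S.E. Mikhailov, W.L. Wendland, Dirichlet and transmission problems for anisotropic Stokes and Navier-Stokes systems with $L_\infty$ tensor coefficient under relaxed ellipticity condition. Discrete Contin. Dyn. Syst. (2021), doi:10.3934/dcds.2021042.

\bibitem{KMW} M. Kohr, S.E. Mikhailov, W.L. Wendland, Non-homogeneous Dirichlet-transmission problems for the anisotropic Stokes and Navier-Stokes systems in Lipschitz domains with transversal interfaces. arXiv:2104.07124 (2021).

\bibitem{KMW2} M. Kohr, S.E. Mikhailov, W.L. Wendland, On some mixed-transmission problems for the anisotropic Stokes and Navier-Stokes systems in Lipschitz domains with transversal interfaces. J. Math. Anal. Appl. {\bf 516} (2022), 126464.

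\bibitem{KPR} M.V. Korobkov, K. Pileckas, R. Russo, Solution of Leray's problem for stationary Navier-Stokes equations in plane and axially symmetric spatial domains. Ann. of Math. {\bf 181} (2015), 769--807.

\bibitem{KY} H. Kozono, T. Yanagisawa, Leray's problem on the stationary Navier-Stokes equations with inhomogeneous boundary data. Math. Z. {\bf 262} (2009), 27--39.

\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique. J. Math. Pures Appl. {\bf 12} (1933), 1--82.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. 1. Springer, Berlin, 1972.

\bibitem{Oleinik} O.A. Oleinik, A.S. Shamaev, G.A. Yosifian, Mathematical Problems in Elasticity and Homogenization. North-Holland, Amsterdam, 1992.

\bibitem{Sohr} H. Sohr, The Navier-Stokes Equations. An Elementary Functional Analytic Approach. Birkh\"auser, Basel, 2001.

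\bibitem{Takeshita} A. Takeshita, A remark on Leray's inequality. Pacific J. Math. {\bf 157} (1993), 151--158.

\bibitem{Yudovich} V.I. Yudovich, Eleven great problems of mathematical hydrodynamics. Mosc. Math. J. {\bf 3} (2003), 711--737.

\bibitem{Zhang} Z. Zhang, Leray's problem for the stationary Navier-Stokes equations with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains. arXiv:2611.29707 (2026).

\end{thebibliography}
\end{document}
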